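# The exact rate of convergence of a test for Gaussianity in Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henze and Jiménez-Gamero test for Gaussianity in a separable Hilbert space by means of $T_n$, the squared $L^2(Q)$-distance between the empirical characteristic functional and that of the fitted Gaussian law. They found the limit null distribution of $nT_n$ for weight measures $Q$ with a finite fourth moment. We show that no condition on $Q$ is needed, and that the Kolmogorov distance to the limit always has the exact order $1/n$. If $Q$ is not concentrated on a finite-dimensional subspace, the null distribution has a complete expansion in powers of $1/n$, valid in total variation. For $Q$ with full support, the bootstrap test has level $\alpha+O(1/n)$ and detects every non-Gaussian law, without moment assumptions. We also obtain the rate $O(1/n)$ for the classical BHEP statistic.

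## 1 Introduction

Among the tests for multivariate normality, those based on the empirical characteristic function have been studied with particular care. The best known is the BHEP test, which goes back to Epps and Pulley [11], Baringhaus and Henze [1] and Henze and Zirkler [19]. It is consistent against every alternative [7], and its limit null distribution [18] is now understood in detail, see Ebner et al. [9]. How well this limit describes a finite sample is still judged by simulation, as in Ebner and Henze [10].

Henze and Jiménez-Gamero [17] carried the BHEP approach over to functional data. Their main result (Theorem 5.1 of the arXiv version) gives the limit null distribution of the statistic, provided that the weight measure $Q$ satisfies $\int\|f\|^4Q(\mathrm df)<\infty$. They also show that a parametric bootstrap is consistent. Kellner and Celisse [21] study a closely related kernel test, and Gaigall and Wübbolding [12] discuss later developments. Limit laws for degenerate $V$-statistics with estimated parameters and non-smooth kernels are treated in [8]. To our knowledge, no rate of convergence was known for the statistic of [17] or for the BHEP statistic. We remove the condition on $Q$, determine the exact rate and, for infinite-dimensional $Q$, expand the distribution to all orders.

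The closest results on rates concern statistics without estimated parameters. Götze [13, 15] derived expansions for von Mises functionals. Bentkus and Götze [2, 3] obtained the optimal bound $O(1/n)$ for quadratic forms and degenerate $U$-statistics of degree two. Their theorems do not apply directly, because estimating the mean and the covariance operator adds a cubic term of order $n^{-1/2}$. We treat this term in two ways.

First, we reflect triples of observations about their mean. This leaves the estimators unchanged and turns the statistic into an exact quadratic form in random signs. The invariance is the one behind rotation tests [22]. The quadratic form is then handled by the symmetrization of [13] and the multiplicative method of [2, 3].

Second, the cubic term is smooth even if $Q$ has no moments, and we use it in place of a Cramér condition. Here we borrow perturbation by a change of measure from Bismut [5], and repeated differencing from the theory of oscillatory integrals [6].

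Section 2 states the main theorem. Section 3 expands expectations of smooth functions of the statistic and gives the lower bound. Sections 4 and 5 prove the upper bound and the complete expansion. Section 6 deals with the bootstrap, Section 7 with the BHEP test, and Section 8 contains some remarks.

Throughout, $c$ and $C$ are positive constants that do not depend on $n$ and may change from line to line. We write $\mathrm i=\sqrt{-1}$, and $\mathrm N(\mu,\mathcal C)$ for the Gaussian law with mean $\mu$ and covariance operator $\mathcal C$. Such a law is non-degenerate if $\mathcal C$ is injective.

## 2 The setting and the main result

Let $X,X_1,X_2,\dots$ be iid random elements of a separable real Hilbert space $\mathbb H$, of finite or infinite dimension. Write $\overline X_n$ for the sample mean and $\mathcal C_n=n^{-1}\sum_j(X_j-\overline X_n)^{\otimes2}$ for the sample covariance operator. Put
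$$\varphi_n(f)=\frac1n\sum_{j=1}^ne^{\mathrm i\langle f,X_j\rangle},\qquad \widehat\varphi_n(f)=\exp\Big(\mathrm i\langle f,\overline X_n\rangle-\tfrac12\langle\mathcal C_nf,f\rangle\Big).$$
For a Borel probability measure $Q$ on $\mathbb H$, the statistic of [17] is
$$T_n=\int|\varphi_n(f)-\widehat\varphi_n(f)|^2\,Q(\mathrm df).$$
We abbreviate $S_n=nT_n$, so that $0\le S_n\le4n$.

The integrand is even in $f$ and vanishes at $0$. Apart from the trivial case $Q=\delta_0$, we may therefore assume that $Q$ is symmetric and $Q(\{0\})=0$. Since $T_n$ is translation invariant, we take $\mu=0$ when $X\sim\mathrm N(\mu,\mathcal C)$.

Let $\sigma_{f,g}=\langle\mathcal Cf,g\rangle$ and $\sigma_f^2=\sigma_{f,f}$. Let $\mathcal V$ be a centred Gaussian element of the real space $L^2_Q$ with covariance kernel
$$k_{\mathcal C}(f,g)=e^{-\sigma_{f-g}^2/2}-e^{-(\sigma_f^2+\sigma_g^2)/2}\big(1+\sigma_{f,g}+\tfrac12\sigma_{f,g}^2\big).\tag{2.1}$$
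This is the kernel of [17], and $|k_{\mathcal C}|\le1$. Put $S=\|\mathcal V\|_Q^2$. We denote the distribution functions of $S_n$ and $S$ by $F_n(\cdot\,;\mathcal C)$ and $F(\cdot\,;\mathcal C)$.

**Theorem 2.1.** *Let $X$ be non-degenerate Gaussian.*

*(a) For every $Q$, there are constants $0<c\le C<\infty$ such that, for all large $n$,*
$$\frac cn\le\sup_x|F_n(x;\mathcal C)-F(x;\mathcal C)|\le\frac Cn .$$

*(b) Suppose that $Q$ is not concentrated on a finite-dimensional subspace. Then there are Schwartz functions $p_0,p_1,\dots$, where $p_0$ is the density of $S$, such that for each $r\ge1$*
$$\sup_{B\ \mathrm{Borel}}\Big|\mathbb P(nT_n\in B)-\sum_{k=0}^{r-1}n^{-k}\int_Bp_k(x)\,\mathrm dx\Big|=O(n^{-r}).$$
*Moreover, $\int xp_1(x)\,\mathrm dx=-\gamma_Q$, where*
$$\gamma_Q=\int e^{-\sigma_f^2}\Big(\frac{\sigma_f^6}2+\frac{\sigma_f^8}{16}\Big)Q(\mathrm df)>0.\tag{2.2}$$
*In particular, $n$ times the total variation distance to the limit tends to $\frac12\int|p_1|>0$.*

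Part (b) covers every $Q$ with full support in an infinite-dimensional space, such as the Wiener measure used in [17]. Part (a) also covers the Monte Carlo version of $T_n$ with a fixed set of directions.

We shall use the real Hilbert space $\mathbb L$ of those $z\in L^2(Q;\mathbb C)$ for which $z(-f)=\overline{z(f)}$. The map $z\mapsto\operatorname{Re}z+\operatorname{Im}z$ is an isometry of $\mathbb L$ onto $L^2_Q$.

## 3 An expansion for smooth functions of $T_n$

Let $\ell$ be a measurable function such that $\ell(X)$ is centred and has moments of all orders, and put $L_n=n^{-1}\sum_j\ell(X_j)$. Only Section 6 needs $\ell\ne0$. For a smooth $h:\mathbb R\to\mathbb C$ with bounded derivatives of all orders $j\ge1$, let $[h]_q=\max_{1\le j\le q}\sup|h^{(j)}|$.

**Proposition 3.1.** *Let $X\sim\mathrm N(0,\mathcal C)$, where $\mathcal C$ may be degenerate. For each $r\ge1$, there are $C_r$ and $q_r$ such that, for all $n$ and $h$,*
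$$\Big|\mathbb Eh(S_n-L_n)-\sum_{k<r}A_k(h)n^{-k}\Big|\le C_r[h]_{q_r}n^{-r}.\tag{3.1}$$
*Here $A_0(h)=\mathbb Eh(S)$. For $k\ge1$, $A_k(h)$ is a finite sum of terms $\mathbb E[h^{(j)}(S)\zeta]$ with $j\ge1$, where the variables $\zeta$ have all moments and do not depend on $h$. If $\ell=0$, the constants and the moment bounds do not depend on $\mathbb H$, $\mathcal C$ or $Q$.*

**Proof.** Put $\epsilon=n^{-1/2}$, $m=2r$ and $Y=\langle f,X\rangle$. Define
$$\Xi(f)=\Big(e^{\mathrm iY}-e^{-\sigma_f^2/2},\ \frac Y{\sigma_f},\ \frac{Y^2}{\sigma_f^2}-1,\ \ell(X)\Big),$$
where the first three entries are $0$ if $\sigma_f=0$. Let $W_n=\epsilon\sum_{j\le n}\Xi_j$, with $\Xi_j$ built from $X_j$. By Rosenthal's inequality, each moment of $W_n(f)$ is bounded uniformly in $n$ and $f$. We have
$$S_n=\epsilon^{-2}\int G(\sigma_f,\epsilon W_n(f))\,Q(\mathrm df),$$
where, for $w=(w_0,w_1,w_2,w_3)\in\mathbb C\times\mathbb R^3$,
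$$G(\sigma,w)=\Big|w_0+e^{-\sigma^2/2}-\exp\Big(\mathrm i\sigma w_1-\frac{\sigma^2}2(1+w_2-w_1^2)\Big)\Big|^2 .$$

If $|w|\le1/2$, then $1+w_2-w_1^2\ge1/4$. On this ball, every $w$-derivative of $G$ is therefore bounded *uniformly in $\sigma$*. This is why $Q$ needs no moments.

Let $G_k$ be the term of degree $k$ in the Taylor expansion of $G$ at $w=0$, so that $G_0=G_1=0$. The remainder after degree $m+1$ is at most $C|w|^{m+2}$ for $|w|\le1/2$. At $w=\epsilon W_n(f)$ this bound always holds, because there $G\le4$.

The map $U_k(w)=\int G_k(\sigma_f,w(f))\,Q(\mathrm df)$ is a bounded $k$-homogeneous polynomial on $\mathbb B=L^{m+1}(Q;\mathbb C\times\mathbb R^3)$ for $k\le m+1$. Put
$$g(\epsilon,w)=h\Big(\sum_{k=2}^{m+1}\epsilon^{k-2}U_k(w)-\epsilon\int w_3\,\mathrm dQ\Big).$$
Writing $[h]$ for $[h]_q$ with $q$ large enough, we obtain
$$|\mathbb Eh(S_n-L_n)-\mathbb Eg(\epsilon,W_n)|\le C[h]\epsilon^m.$$
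For $|\epsilon|\le1$, each derivative of $g$ is bounded by $C[h](1+\|w\|)^C$. Notice also that $g(-\epsilon,-w)=g(\epsilon,w)$.

It remains to expand $\mathbb Eg(\epsilon,W_n)$. Such expansions are due to Götze [14], and we give a short derivation that shows the parity. Since $\mathbb B$ has type 2, $W_n$ converges in distribution to a centred Gaussian element $\Gamma$ of $\mathbb B$ with the covariance of $\Xi$, see [20]. The moment bounds carry over to $\Gamma$. Consider the commuting operators
$$\mathsf Pu(w)=\mathbb Eu(w+\epsilon\Xi),\qquad\mathsf Nu(w)=\mathbb Eu(w+\epsilon\Gamma),\qquad\mathsf D=\mathsf P-\mathsf N.$$
The first two moments of $\Xi$ and $\Gamma$ agree. Applying Taylor's formula $k\ge1$ times gives
$$|\mathsf D^kg(\epsilon,\cdot)(w)|\le C[h]|\epsilon|^{3k}(1+\|w\|)^C.\tag{3.2}$$

For $n\ge2m$, apply the identity
$$\mathsf P^n=\sum_{k<m}\binom nk\mathsf N^{n-k}\mathsf D^k+\sum_{j=0}^{n-m}\binom{n-1-j}{m-1}\mathsf P^j\mathsf N^{n-m-j}\mathsf D^m$$
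to $g(\epsilon,\cdot)$ at $w=0$. The left side gives $\mathbb Eg(\epsilon,W_n)$. The coefficients of the second sum add up to $\binom nm$, so by (3.2) that sum is at most $C[h]\epsilon^m$. The $k$th term of the first sum is $\binom nkH_k(\epsilon)$, where
$$H_k(\epsilon)=\mathbb E\Big[\big(\mathsf D^kg(\epsilon,\cdot)\big)\big(\sqrt{1-k\epsilon^2}\,\Gamma\big)\Big].$$

As a function of a real variable $|\epsilon|\le(2m)^{-1/2}$, $H_k$ is smooth, with derivatives bounded by $C[h]$. It is even, because $\Gamma$ is symmetric and $g(-\epsilon,-w)=g(\epsilon,w)$. For $k\ge1$, it is $O(|\epsilon|^{3k})$ by (3.2). Hence $\binom nkH_k(n^{-1/2})$ is a polynomial in $1/n$ up to an error $C[h]n^{-r}$, and it has no constant term if $k\ge1$.

This proves (3.1), with $S=U_2(\Gamma)$ and with coefficients of the stated form. The cases $n<2m$ are absorbed in $C_r$. By uniqueness of asymptotic expansions, $A_k$ does not depend on $r$.

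Finally, $U_2(\Gamma)$ is the squared norm of a centred Gaussian element of $\mathbb L$ with the covariance of
$$e^{\mathrm iY}-e^{-\sigma_f^2/2}\big(1+\mathrm iY-\tfrac12(Y^2-\sigma_f^2)\big)=e^{-\sigma_f^2/2}\sum_{k\ge3}\frac{(\mathrm i\sigma_f)^k}{k!}\mathrm{He}_k(Y/\sigma_f).$$
By orthogonality of the Hermite polynomials $\mathrm{He}_k$, its image in $L^2_Q$ has the kernel (2.1). $\Box$

**Proposition 3.2.** *We have $\mathbb ES_n=\mathbb ES-\gamma_Q/n+O(n^{-2})$, with an absolute constant. If $\mathcal C$ is injective, the lower bound in Theorem 2.1(a) holds.*

**Proof.** Fix $f$ and put $s=\sigma_f^2$. The residuals $\langle f,X_j-\overline X_n\rangle$ form an isotropic normal vector with variance $s$ in a space of dimension $n-1$. Gaussian integration shows that $n\,\mathbb E|\varphi_n(f)-\widehat\varphi_n(f)|^2$ equals
$$1+(n-1)e^{-s}-2n\Big(1+\frac sn\Big)^{-\frac{n-1}2}\exp\Big(-\frac{(n-1)s}{2(n+s)}\Big)+n\Big(1+\frac{2s}n\Big)^{-\frac{n-1}2}.$$
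For fixed $s$, this is
$$1-e^{-s}\Big(1+s+\frac{s^2}2\Big)-\frac{e^{-s}}n\Big(\frac{s^3}2+\frac{s^4}{16}\Big)+O(n^{-2}).$$
Proposition 3.1, with $h(x)=x$ and $Q=(\delta_f+\delta_{-f})/2$, shows that the remainder is uniform in $s$. Integrating over $f$ proves the first claim. Thus $A_1(\mathrm{id})=-\gamma_Q$ for $\ell=0$.

Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$, and put $h_R(x)=x\chi(x/R)$. By the form of $A_1$ and dominated convergence, $A_1(h_R)\to-\gamma_Q\ne0$ as $R\to\infty$. Fix $R$ with $A_1(h_R)\ne0$. Then
$$\sup_x|F_n(x;\mathcal C)-F(x;\mathcal C)|\int|h_R'|\ \ge\ |\mathbb Eh_R(S_n)-\mathbb Eh_R(S)|=\frac{|A_1(h_R)|}n+O(n^{-2}).\qquad\Box$$

## 4 The rate of convergence under the null hypothesis

We begin with a version of the multiplicative inequality of Bentkus and Götze [2, 3] for random signs.

**Lemma 4.1.** *Let $\xi^{(1)},\dots,\xi^{(R)}\in\mathbb L$ be linearly independent, where $R=8K$ and $K\ge8$. There are disjoint open balls $B_i$, centred at the $\xi^{(i)}$, with the following property. Let $a\in\mathbb L$, and let $\xi_1,\xi_2,\dots$ be at most $n$ vectors of norm at most $3$, at least $\eta n$ of which lie in each $B_i$. With independent uniform signs $s_b$, put*
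$$\Phi(t)=\Big|\mathbb E\exp\Big(\frac{\mathrm it}n\Big\|a+\sum_bs_b\xi_b\Big\|^2\Big)\Big|.$$
*Then, with $C$ depending only on $\eta>0$ and the $\xi^{(i)}$,*
$$\Phi(t)\le C(1+|t|)^{-K/3}\quad(|t|\le n^{3/4}),\qquad\int_{\sqrt n}^n\frac{\Phi(t)}t\,\mathrm dt\le\frac Cn.\tag{4.1}$$

**Proof.** Choose the balls so small that all matrices $(\langle u_i,u_j'\rangle)_{i,j}$ with $u_i,u_i'\in B_i$ have smallest singular value at least $c$. We claim that
$$\Phi(t)\Phi(t')\le C\Big(\frac1d+\frac dn\Big)^K,\qquad d=|t-t'|.\tag{4.2}$$
We may assume $C_0\le d\le n/C_0$ for a large constant $C_0$. Put
$$\tau=\frac{2(t-t')}n,\qquad N=\Big\lfloor\frac{\eta n}3\Big\rfloor,\qquad M=\Big\lfloor\frac n{36Rd}\Big\rfloor,$$
so that $1\le M\le N$.

Represent $\Phi(t')$ with independent signs $s_b'$, and condition on $J=\{b:s_b=s_b'\}$. Outside an event of probability $Ce^{-cn}$, both $J$ and $J^c$ contain at least $N$ indices from each ball. For each ball, retain $N$ indices in $J$ and $M$ in $J^c$, and condition on all other signs. Let $U$ and $V$ be the sums of $s_b\xi_b$ over the retained indices in $J$ and $J^c$.

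The total phase is $\tau\langle U,V\rangle$, plus a function of $U$, plus a function of $V$. Let $\widetilde U$ and $\widetilde V$ denote the differences of two independent copies. By two applications of the Cauchy–Schwarz inequality, the fourth power of the modulus of the conditional expectation is at most
$$I=\mathbb Ee^{\mathrm i\tau\langle\widetilde U,\widetilde V\rangle}=\mathbb E\prod_{b\in J\text{ retained}}\cos^2\big(\tau\langle\xi_b,\widetilde V\rangle\big).$$

Since $\|\widetilde V\|\le6RM$, the arguments of the cosines lie in $[-1,1]$, where $\cos^2y\le e^{-y^2}$. Let $u_i,u_i'\in B_i$ be the averages of the retained vectors of $B_i$ in $J$ and $J^c$, respectively. Put $\Pi v=(\langle u_i,v\rangle)_{i\le R}$ and $\lambda=\min(\tau^2N,(9R)^{-2})$. Jensen's inequality within each ball gives $I\le\mathbb E\exp(-\lambda|\Pi\widetilde V|^2)$.

Now use, in each coordinate,
$$e^{-y^2}\le C\,\frac{4(y-\sin y)}{y^3}=C\int_{-1}^1(1-|\omega|)^2e^{\mathrm i\omega y}\,\mathrm d\omega.$$
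This yields
$$I\le C\int_{[-1,1]^R}\prod_{b\in J^c\text{ retained}}\cos^2\big(\sqrt\lambda\,\omega^\top\Pi\xi_b\big)\,\mathrm d\omega\le C\int_{\mathbb R^R}\exp\Big(-\lambda M\sum_j(\omega^\top\Pi u_j')^2\Big)\mathrm d\omega\le C(\lambda M)^{-R/2}.$$
As $\lambda M\ge c\min(d,n/d)$, we obtain (4.2). The term $Ce^{-cn}$ is absorbed because $1/d+d/n\ge n^{-1/2}$. Taking $t'=0$ gives the first bound in (4.1).

For $0<u<1$, let $E_u=\{t\in[\sqrt n,n]:\Phi(t)>u^{K/2}\}$. By (4.2), two points of $E_u\cup\{0\}$ are at distance at most $C/u$ or at least $cun$. Suppose $u>C/\sqrt n$. Then $E_u\subset[cun,n]$, and each interval $[jcun,(j+1)cun)$ meets $E_u$ in a set of diameter at most $C/u$. Summing over $1\le j\le1/(cu)$, we get
$$\int_{E_u}\frac{\mathrm dt}t\le\frac C{u^3n}.$$
If $u\le C/\sqrt n$, this bound is trivial, since the integral is at most $\log n$. Multiplying by $\frac K2u^{K/2-1}$ and integrating over $u$ gives the second bound in (4.1). $\Box$

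Neighbourhoods of covariance operators will refer to the metric $\|\mathcal C'-\mathcal C\|_{\rm HS}+|\operatorname{tr}(\mathcal C'-\mathcal C)|$. The map $\mathcal C'\mapsto\mathrm N(0,\mathcal C')$ is weakly continuous for this metric.

**Lemma 4.2.** *Let $Q$ have infinite support, and let $\mathcal C$ be injective. There are even random functions $\Phi_n$ with values in $[0,1]$ such that*
$$|\mathbb E[We^{\mathrm itS_n}]|\le\mathbb E[|W|\Phi_n(t)]\tag{4.3}$$
*for every integrable function $W$ of $(\overline X_n,\mathcal C_n)$. For each $K$,*
$$\big(\mathbb E\Phi_n(t)^2\big)^{1/2}\le C(1+|t|)^{-K}\quad(|t|\le n^{3/4}),\qquad\mathbb E\int_{\sqrt n}^n\frac{\Phi_n(t)}t\,\mathrm dt\le\frac Cn.\tag{4.4}$$
*For fixed $K$, these bounds are uniform over all sampling laws $\mathrm N(0,\mathcal C')$ with $\mathcal C'$ in a neighbourhood of $\mathcal C$.*

**Proof.** For $\mathbf x=(x_1,x_2,x_3)\in\mathbb H^3$ with mean $\overline x$, put $x_j^\dagger=2\overline x-x_j$. This reflection acts on the index $j$ by an orthogonal matrix that fixes $(1,1,1)$. It therefore preserves $\sum x_j$, $\sum x_j^{\otimes2}$ and the law of an iid Gaussian triple. Define
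$$\xi(\mathbf x)=\frac12\sum_{j=1}^3\big(e^{\mathrm i\langle\cdot,x_j\rangle}-e^{\mathrm i\langle\cdot,x_j^\dagger\rangle}\big)\in\mathbb L .$$
The map $\xi$ is continuous, and $\|\xi\|\le3$.

Form $\lfloor n/3\rfloor$ disjoint triples $\mathbf X_b$ from the sample, and reflect $\mathbf X_b$ if $s_b=-1$. The new sample has the same law as the old one, and the same $\overline X_n$, $\mathcal C_n$ and $\widehat\varphi_n$. Its statistic is exactly
$$\frac1n\Big\|a+\sum_bs_b\,\xi(\mathbf X_b)\Big\|^2,$$
where $a$ does not depend on the signs. Let $\Phi_n$ be the modulus of its characteristic function, given the data. Then (4.3) holds.

We show that the range of $\xi$ spans a dense subspace of $\mathbb L$. For $\mathbf x=(y+z,y+z,y-2z)$,
$$\xi(\mathbf x)(f)=2\mathrm i\,e^{\mathrm i\langle f,y\rangle}\sin\langle f,z\rangle\,\big(1-\cos\langle f,z\rangle\big).$$
Suppose that $v$ is orthogonal to all these functions. Vary $y$ and use the uniqueness theorem for Fourier transforms of measures. For each $z$, it follows that $\langle f,z\rangle\in\pi\mathbb Z$ for almost all $f$ with $v(f)\neq0$. Letting $z$ run through a countable dense set forces $f=0$. Hence $v=0$ almost everywhere.

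Since $\mathbb L$ is infinite-dimensional, we can choose arbitrarily many linearly independent vectors $\xi^{(i)}=\xi(\mathbf x^{(i)})$. The law $\mathrm N(0,\mathcal C)$ has full support, so each open set $\xi^{-1}(B_i)$ has positive probability. By the portmanteau theorem, these probabilities are at least some $2\eta'>0$ for all $\mathcal C'$ near $\mathcal C$. By Hoeffding's inequality, the hypothesis of Lemma 4.1 holds with $\eta=\eta'/4$ outside an event of probability $Ce^{-cn}$. This gives (4.4). $\Box$

**Proposition 4.3.** *Let $Q$ have infinite support, and let $\mathcal C$ be injective. Suppose that $L_n$ (as in Section 3) and $R_n$ are functions of $(\overline X_n,\mathcal C_n)$, and that $\mathbb ER_n^2=O(n^{-2})$. Then*
$$\sup_x|\mathbb P(S_n-L_n-R_n\le x)-F(x;\mathcal C)|\le C/n.$$
*Moreover, $\sup_x|F_n(x;\mathcal C')-F(x;\mathcal C')|\le C/n$ uniformly for $\mathcal C'$ in a neighbourhood of $\mathcal C$.*

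**Proof.** Put $\phi_n(t)=\mathbb Ee^{\mathrm it(S_n-L_n)}$, $a_k(t)=A_k(e^{\mathrm it\,\cdot})$ and $\rho_{n,r}=\phi_n-\sum_{k<r}a_kn^{-k}$. Proposition 3.1 and Lemma 4.2 give, for all $r$ and $K$,
$$|\rho_{n,r}(t)|\le C|t|(1+|t|)^{q_r}n^{-r}\quad(t\in\mathbb R),\qquad|\phi_n(t)|\le C(1+|t|)^{-K}\quad(|t|\le n^{3/4}).\tag{4.5}$$

Each $a_k$ decreases faster than any power of $|t|$. This follows by induction from
$$a_k=n^k\Big(\phi_n-\sum_{j<k}a_jn^{-j}-\rho_{n,k+1}\Big),$$
if we put $n=\lceil|t|^p\rceil$ and choose first $p$ and then $K$ large.

Consequently, $|\rho_{n,2r}(t)|\le C(1+|t|)^{-K}$ for $|t|\le n^{3/4}$. The geometric mean of this bound and the first bound in (4.5) gives $|\rho_{n,2r}(t)|\le Cn^{-r}(1+|t|)^{-2}$. Add back the terms with $r\le k<2r$, and use (4.5) itself for $|t|\le1$. We obtain
$$|\rho_{n,r}(t)|\le Cn^{-r}|t|(1+|t|)^{-3},\qquad|t|\le n^{3/4}.\tag{4.6}$$

Let $\psi_n$ be the characteristic function of $S_n-L_n-R_n$. By (4.3), (4.4) and the Cauchy–Schwarz inequality, for $|t|\le\sqrt n$,
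$$|\psi_n(t)-\phi_n(t)|\le|t|\,\mathbb E[|R_n|\Phi_n(t)]\le Cn^{-1}|t|(1+|t|)^{-3}.$$
For $\sqrt n\le|t|\le n$, we use $|\psi_n|\le\mathbb E\Phi_n$ and (4.4). Together with (4.6) for $r=1$ and the decay of $a_0$, this shows
$$\int_{-n}^n\frac{|\psi_n(t)-a_0(t)|}{|t|}\,\mathrm dt\le\frac Cn.$$
Since $a_0$ is integrable, $F$ has a bounded density, and Esseen's smoothing inequality gives the first claim.

If $L_n=R_n=0$, the constants from Proposition 3.1 are absolute, and the case $r=1$ uses only finitely many $K$. This proves the uniformity. $\Box$

**Proof of Theorem 2.1(a).** By Propositions 3.2 and 4.3, only the upper bound for $Q$ with finite support $\{\pm f_1,\dots,\pm f_M\}$ remains.

We use the following result of Bhattacharya and Ghosh [4, Theorem 2(a) and Remark 1.1]. Let $Y_j$ be iid random vectors with a positive density. Let $\zeta$ be a smooth vector function whose components, together with $1$, are linearly independent, and suppose that $\zeta(Y_1)$ has all moments. Let $H$ be smooth, with $H(\mathbb E\zeta)=0$ and with surjective derivative at $\mathbb E\zeta$. Then, up to $O(1/n)$ in total variation, the law of $\sqrt nH(n^{-1}\sum_j\zeta(Y_j))$ is given by $(1+n^{-1/2}\pi)\phi$. Here $\phi$ is the centred normal limit density and $\pi$ is an odd polynomial.

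Let $Y_j$ be the projection of $X_j$ onto the span of the $f_k$. Let $\zeta(y)$ list the monomials of degrees one and two and the functions $\cos\langle f_k,y\rangle$ and $\sin\langle f_k,y\rangle$. The vector $((\varphi_n-\widehat\varphi_n)(f_k))_{k\le M}\in\mathbb R^{2M}$ has the required form. The event $\{S_n\le x\}$ says that $\sqrt n$ times this vector lies in a centred ellipsoid, over which $\pi\phi$ integrates to zero. $\Box$

## 5 A complete expansion in total variation

In this section, $\mathcal C$ is injective and $Q$ is not concentrated on a finite-dimensional subspace. The statistic $S_n$ need not be a differentiable function of the data. However, its non-smooth part $n\|\varphi_n\|^2$ involves only two observations at a time, so a threefold difference removes it.

**Lemma 5.1.** *Let $m\ge2$. For large $n$, there are measures $\nu_n\le\mathbb P^{S_n}$ such that $1-\nu_n(\mathbb R)=O(n^{-K})$ for each $K$, and*
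$$\Big|\int e^{\mathrm its}\,\nu_n(\mathrm ds)\Big|\le C\Big(\frac{\sqrt n}{|t|}\Big)^{(m-1)/8},\qquad t\ne0.$$

**Proof.** *Step 1: a perturbation of the sample.* Choose linearly independent $f_1,\dots,f_{2m-1}$ in the support of $Q$. Finite linear combinations of eigenvectors of $\mathcal C$ are dense in $\mathbb H$. Hence there are such combinations $h_1,\dots,h_m$ with $\langle f_k,h_i\rangle=\delta k^{i-1}$. We take $\delta>0$ so small that $\mathcal C^\circ=\mathcal C-\sum_ih_i^{\otimes2}\ge\mathcal C/2$.

Write $X_j=X_j^\circ+\sum_iN_{ji}h_i$, where $X_j^\circ\sim\mathrm N(0,\mathcal C^\circ)$ and the standard normal vectors $N_j\in\mathbb R^m$ are all independent. Let $I_1,I_2,I_3$ be disjoint sets of $\lfloor n/3\rfloor$ indices each. Let $\mathbb K$ be the product of the closed Euclidean unit balls of $\mathbb R^{m\times m}$, $\mathbb R^m$ and $\mathbb R^m$. For $\vartheta=(x,y,z)\in\mathbb K$, put
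$$d_j=\begin{cases}(N_j^\top xN_j-\operatorname{tr}x)\,h_1,&j\in I_1,\\ \sum_iy_ih_i,&j\in I_2,\\ N_{j1}\sum_iz_ih_i,&j\in I_3,\end{cases}$$
and $d_j=0$ otherwise. Let $S_n(\vartheta)$ be the statistic of the sample $X_j+\epsilon d_j$, where $\epsilon=n^{-1/2}$.

The operator $\mathcal C^\circ$ is invertible on a finite-dimensional invariant subspace containing the $h_i$. Write $d_j=\mathcal C^\circ g_j$ with $g_j$ in this subspace, and put
$$M(\vartheta)=\prod_j\exp\Big(-\epsilon\langle g_j,X_j^\circ\rangle-\frac{\epsilon^2}2\langle g_j,d_j\rangle\Big)=M_1(x)M_2(y)M_3(z).$$
The Cameron–Martin formula, applied given the $N_j$, shows that
$$\mathbb P(S_n\in B)=\mathbb E\big[M(\vartheta)\mathbf 1\{S_n(\vartheta)\in B\}\big].\tag{5.1}$$
Let $\Omega'=\{n^{-1}\sum_j|N_j|^4\le\mathbb E|N_1|^4+1\}$. Then, for all $K$ and uniformly in $\vartheta$,
$$\mathbb E[M\mathbf 1_{\Omega'^c}]=\mathbb P(\Omega'^c)=O(n^{-K}),\qquad\mathbb E[M^2\mathbf 1_{\Omega'}]\le C.\tag{5.2}$$

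*Step 2: the mixed third derivative.* Fix $f$. Put $\sigma=\sigma_f$ and $b=(\langle f,h_i\rangle)_{i\le m}$, so that $|b|\le\sigma$. We call a random function on $\mathbb K$ $\mathcal O(\epsilon^a)$ if, for all $k$ and $p$, its $C^k$-norm has $L^p$-norm at most $C\epsilon^a(1+\sigma)^C$, with constants independent of $f$ and $n$. Subscripts $x,y,z$ denote derivatives in unit directions $u,v,w$.

With $Y_j=\langle f,X_j+\epsilon d_j\rangle$, the perturbed functionals are $\varphi_n=n^{-1}\sum_je^{\mathrm iY_j}$ and $\widehat\varphi_n=e^\Lambda$, where
$$\Lambda=\mathrm i\overline Y-\tfrac12\overline{Y^2}+\tfrac12(\overline Y)^2.$$
Each of $\varphi_n$, $\overline Y$ and $\overline{Y^2}$ is a sum of three functions, of $x$, $y$ and $z$ separately. Their mixed derivatives therefore vanish.

We replace averages of independent terms by their expectations, using Rosenthal's inequality. The relevant identities are
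$$\mathbb E[N_j\langle f,X_j\rangle]=b,\qquad\mathbb E[(N_jN_j^\top-\mathrm I)\langle f,X_j\rangle]=0,\qquad\mathbb E[(N_jN_j^\top-\mathrm I)e^{\mathrm i\langle f,X_j\rangle}]=-bb^\top e^{-\sigma^2/2}.$$
They show that $\overline Y$ and $\overline Y_y$ are $\mathcal O(\epsilon)$, while $\overline Y_x$ and $\overline Y_z$ are $\mathcal O(\epsilon^2)$. They also give $\Lambda=-\sigma^2/2+\mathcal O(\epsilon)$ and
$$\Lambda_x=\mathcal O(\epsilon^2),\qquad\Lambda_y=\frac{\mathrm i\epsilon}3b^\top v+\mathcal O(\epsilon^2),\qquad\Lambda_z=-\frac\epsilon3b_1b^\top w+\mathcal O(\epsilon^2).$$
The mixed second derivatives of $\Lambda$ come from $(\overline Y)^2$ alone and are $\mathcal O(\epsilon^3)$, and $\Lambda_{xyz}=0$. Since $\operatorname{Re}\Lambda\le0$, we have $\widehat\varphi_n=e^{-\sigma^2/2}+\mathcal O(\epsilon)$.

For $D=\varphi_n-\widehat\varphi_n$, it follows that
$$D_x=-\frac{\mathrm i\epsilon}3b_1(b^\top ub)e^{-\sigma^2/2}+\mathcal O(\epsilon^2),\qquad D_{yz}=\widehat\varphi_n\Big(\frac{\mathrm i\epsilon^2}9b_1(b^\top v)(b^\top w)+\mathcal O(\epsilon^3)\Big).$$
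Moreover, $D=\mathcal O(1)$, and $D_y$ and $D_z$ are $\mathcal O(\epsilon)$. The derivatives $D_{xy}$ and $D_{xz}$ are $\widehat\varphi_n\mathcal O(\epsilon^3)$, and $D_{xyz}=\widehat\varphi_n\mathcal O(\epsilon^4)$. Insert these into
$$(|D|^2)_{xyz}=2\operatorname{Re}\big(D_x\overline{D_{yz}}+D_y\overline{D_{xz}}+D_z\overline{D_{xy}}+D\,\overline{D_{xyz}}\big).$$
The result is
$$\epsilon^{-3}(|D|^2)_{xyz}=-\frac2{27}b_1^2(b^\top ub)(b^\top v)(b^\top w)e^{-\sigma^2}+\operatorname{Re}\big(\widehat\varphi_n\,\mathcal O(\epsilon)\big)+e^{-\sigma^2/2}\mathcal O(\epsilon).\tag{5.3}$$

The observations in $I_2$ are only translated. Their sum of squared residuals is thus a lower bound for that of the whole perturbed sample, and
$$\mathbb E\sup_{\mathbb K}|\widehat\varphi_n|^{2p}\le(1+2p\sigma^2/n)^{-(\lfloor n/3\rfloor-1)/2}.$$
For large $n$, this absorbs any fixed power of $1+\sigma$. So the $C^m$-norm of the remainder in (5.3) has $L^p$-norm at most $C\epsilon$, uniformly in $f$.

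Let $\Theta(\vartheta)[u,v,w]$ be the $Q$-integral of the left side of (5.3), and let $\Theta_0[u,v,w]$ be that of the leading term. Both are trilinear forms. By Minkowski's inequality, for each $p$ and all large $n$,
$$\mathbb E\|\Theta-\Theta_0\|_{C^m(\mathbb K)}^p\le C\epsilon^p.\tag{5.4}$$

For unit vectors $v$ and $w$,
$$\Theta_0[vw^\top,v,w]=-\frac2{27}\int b_1^2(b^\top v)^2(b^\top w)^2e^{-\sigma_f^2}\,Q(\mathrm df)\le-2c_0<0.\tag{5.5}$$
Indeed, at $f=f_k$ the product $b_1(b^\top v)(b^\top w)$ is a non-zero polynomial in $k$ of degree at most $2m-2$. The continuous integrand is therefore positive at some $f_k$ in the support of $Q$. Compactness gives a $c_0$ that does not depend on $v$ and $w$.

*Step 3: an oscillatory integral.* Let $\Omega''=\{\|\Theta-\Theta_0\|_{C^m}\le\delta'\}$ for a small constant $\delta'>0$. Now let $x,y,z$ be random, independent of each other and of the data, with smooth densities supported in the unit balls. Define
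$$\nu_n(B)=\mathbb E\big[\mathbf 1_{\Omega'\cap\Omega''}M(\vartheta)\mathbf 1\{S_n(\vartheta)\in B\}\big].$$
By (5.1), $\nu_n\le\mathbb P^{S_n}$. By (5.2) and (5.4), the missing mass is at most $\mathbb P(\Omega'^c)+C\,\mathbb P(\Omega''^c)^{1/2}=O(n^{-K})$.

Fix the data in $\Omega''$. Let $(x',y',z')$ be an independent copy of $\vartheta$. Write $\Delta S_n$ for the alternating sum of $S_n$ over the eight points of $\{x,x'\}\times\{y,y'\}\times\{z,z'\}$. Since $M$ is a product, three applications of the Cauchy–Schwarz inequality give
$$\big|\mathbb E_\vartheta[Me^{\mathrm itS_n(\vartheta)}]\big|\le(\mathbb E_\vartheta M^2)^{1/2}\big(\mathbb E_{\vartheta,\vartheta'}e^{\mathrm it\Delta S_n}\big)^{1/8}.\tag{5.6}$$

Let $v$ and $w$ be the directions of $y-y'$ and $z-z'$. Apply the fundamental theorem of calculus for each $f$, and integrate over $f$. This gives $\Delta S_n=\epsilon|y-y'||z-z'|\,\psi(x)$, where
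$$\psi(x)=\int_{[0,1]^3}\Theta\big(x'+s_1(x-x'),\,y'+s_2(y-y'),\,z'+s_3(z-z')\big)[x-x',v,w]\,\mathrm ds .$$
The function $\psi$ is within $C\delta'$ of $\Theta_0[x-x',v,w]$ in $C^m$-norm. For small $\delta'$, (5.5) shows that its derivative in the direction $vw^\top$ is at most $-c_0$. Integrating by parts $m-1$ times in this direction, we obtain
$$|\mathbb E_xe^{\mathrm it\Delta S_n}|\le C\big(\epsilon|t|\,|y-y'|\,|z-z'|\big)^{-(m-1)}.$$
In $\mathbb R^m$, both $|y-y'|^{-(m-1)}$ and $|z-z'|^{-(m-1)}$ have finite expectations. The lemma now follows from (5.6) and (5.2). $\Box$

**Proof of Theorem 2.1(b).** Take $\ell=0$. We know from Section 4 that the $a_k$ are rapidly decreasing. By Proposition 3.1, their derivatives grow at most polynomially. The Landau–Kolmogorov inequality on unit intervals then shows that all derivatives are rapidly decreasing.

Hence $a_k(t)=\int e^{\mathrm itx}p_k(x)\,\mathrm dx$ for a Schwartz function $p_k$. We have $\int p_1=a_1(0)=0$ and $\int xp_1=A_1(\mathrm{id})=-\gamma_Q$.

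Fix $r$, and let $\widehat\nu_n$ be the Fourier transform of the measure in Lemma 5.1, with $m$ large. For $|t|\le n^{3/4}$, use (4.6) with $r+1$, together with $|\widehat\nu_n-\phi_n|=O(n^{-K})$. For $|t|>n^{3/4}$, use Lemma 5.1 and the decay of the $a_k$. This gives
$$\int\Big|\widehat\nu_n(t)-\sum_{k\le r}a_k(t)n^{-k}\Big|\,\mathrm dt=O(n^{-r-1}).$$
So $\nu_n$ has a density that differs from $\sum_{k\le r}p_kn^{-k}$ by $O(n^{-r-1})$, uniformly on $\mathbb R$. The measure $\nu_n$ is carried by $[0,4n]$, and the integrals of $|p_k|$ outside $[-4n,4n]$ are $O(n^{-K})$. Integrating over this interval gives an error $O(n^{-r})$ in total variation. Since $\mathbb P^{S_n}-\nu_n$ has mass $O(n^{-K})$, the theorem follows. $\Box$

## 6 The bootstrap test

Fix $\alpha\in(0,1)$, and let $t^*_{n,\alpha}$ be the $(1-\alpha)$-quantile of $F_n(\cdot\,;\mathcal C_n)$. The bootstrap test of [17] rejects if $nT_n\ge t^*_{n,\alpha}$.

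**Theorem 6.1.** *If $Q$ has infinite support and $X$ is non-degenerate Gaussian, then*
$$\mathbb P(nT_n\ge t^*_{n,\alpha})=\alpha+O(1/n).$$

**Proof.** Let $\mathcal K$ be the operator on $L^2_Q$ with kernel $k_{\mathcal C}$. Regard $\theta=(\operatorname{tr}\mathcal K,\mathcal K)$ as a point of the product of $\mathbb R$ and the space of self-adjoint Hilbert–Schmidt operators. Define $\theta_n$ in the same way from $\mathcal C_n$.

By (2.1), $k_{\mathcal C_n}(f,g)$ is a function of the four normalized errors
$$\frac{\langle(\mathcal C_n-\mathcal C)f',g'\rangle}{\sigma_{f'}\sigma_{g'}},\qquad(f',g')\in\{(f,f),\,(g,g),\,(f,g),\,(f-g,f-g)\},$$
with $0/0=0$. If these are at most $1/2$ in modulus, its first two derivatives are bounded uniformly in $f$ and $g$. Also, $|k_{\mathcal C_n}|\le1$ always holds. Replacing $\mathcal C_n$ by $n^{-1}\sum_jX_j^{\otimes2}$ changes each error by $O(1/n)$ in every $L^p$, and turns it into an average of centred iid variables with uniformly bounded moments. Taylor's formula and integration over $f$ and $g$ thus give, in every $L^p$,
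$$\theta_n-\theta=\frac1n\sum_j\kappa(X_j)+O(1/n).\tag{6.1}$$
Here $\kappa(X)$ is centred and has all moments, and the average is a function of $(\overline X_n,\mathcal C_n)$.

For $\theta'=(m,\mathcal K')$, where $\mathcal K'$ has eigenvalues $\lambda_j$, let $\Psi(\cdot,\theta')$ be the distribution function of $m+\sum_j\lambda_j(N_j^2-1)$, with iid standard normal $N_j$. Then $F(\cdot\,;\mathcal C)=\Psi(\cdot,\theta)$ and $F(\cdot\,;\mathcal C_n)=\Psi(\cdot,\theta_n)$.

The characteristic function of this law has modulus $\prod_j(1+4t^2\lambda_j^2)^{-1/4}$. Since $a_0$ is rapidly decreasing, $\mathcal K$ has infinite rank. So the modulus is $O(|t|^{-K})$ for any given $K$, uniformly for $\theta'$ near $\theta$. The logarithmic derivative with respect to $\mathcal K'$, in a direction $H$, is
$$-2t^2\operatorname{tr}\big((\mathrm I-2\mathrm it\mathcal K')^{-1}\mathcal K'H\big).$$
The resolvent has norm at most one, so all logarithmic derivatives grow at most polynomially in $t$. By Fourier inversion, $\Psi$ is of class $C^3$ for $\theta'$ near $\theta$.

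The density of $S$ is positive on $(0,\infty)$. By the implicit function theorem, the $u$-quantile $q(u,\theta')$ of $\Psi(\cdot,\theta')$ has bounded second derivatives near $(1-\alpha,\theta)$.

Let $E_n$ be the event that $\mathcal C_n$ and $\theta_n$ lie in small fixed neighbourhoods of $\mathcal C$ and $\theta$. By Chebyshev's inequality, $\mathbb P(E_n^c)=O(1/n)$. On $E_n$, the uniform part of Proposition 4.3 places $t^*_{n,\alpha}$ between the values $q(1-\alpha\pm C/n,\theta_n)$. By (6.1), on $E_n$,
$$t^*_{n,\alpha}=q(1-\alpha,\theta)+L_n+R_n,$$
where $L_n$ is a centred average as in Proposition 4.3. Put $R_n=0$ off $E_n$. Then $\mathbb ER_n^2=O(n^{-2})$, and Proposition 4.3 completes the proof. $\Box$

The consistency result of [17] assumes $\mathbb E\|X\|^2<\infty$ and a fourth moment of $Q$. The next theorem drops both conditions. It is the analogue of Csörgő's theorem [7] for the BHEP test.

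**Theorem 6.2.** *Let $Q$ have full support, and let $X$ have any non-Gaussian law. Then, almost surely, $nT_n\ge t^*_{n,\alpha}$ for all large $n$.*

**Proof.** By Proposition 3.1, the mean of $F_n(\cdot\,;\mathcal C_n)$ is bounded by an absolute constant. Hence $t^*_{n,\alpha}\le C/\alpha$, whatever the data.

Let $\varphi$ be the characteristic functional of $X$, and put $s(f)=\frac12\mathbb E\langle f,X_1-X_2\rangle^2\in[0,\infty]$. Let $\varphi_0(f)=\exp(\mathrm i\mathbb E\langle f,X\rangle-s(f)/2)$ if $s(f)<\infty$, and $\varphi_0(f)=0$ otherwise. For each $f$, the strong law gives $\varphi_n(f)\to\varphi(f)$ and $\widehat\varphi_n(f)\to\varphi_0(f)$ almost surely. (If $s(f)=\infty$, the sample variance tends to infinity.) By Fubini's theorem and dominated convergence,
$$T_n\to\int|\varphi-\varphi_0|^2\,\mathrm dQ\quad\text{almost surely}.$$

Suppose that the limit is zero. Then $\varphi=\varphi_0$ on a dense set. Thus $s\le2\log2$ on a dense subset of an open ball about $0$ on which $|\varphi|>1/2$. By Fatou's lemma, $s$ is lower semicontinuous, so the bound holds on the whole ball. Hence every $\langle f,X\rangle$ is square integrable.

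By the closed graph theorem, $f\mapsto\langle f,X\rangle$ is continuous into $L^2$. So $\varphi_0$ is continuous, and $\varphi=\varphi_0$ everywhere. This makes $X$ Gaussian, a contradiction. The limit is therefore positive, and $nT_n\to\infty$. $\Box$

## 7 The BHEP test in $\mathbb R^d$

Let $\mathbb H=\mathbb R^d$, $\beta>0$, $Q=\mathrm N(0,\beta^2\mathrm I)$ and $n\ge d+1$. The affine invariant BHEP statistic is
$$S_n^{\rm B}=n\int\Big|\frac1n\sum_{j=1}^n\exp\big(\mathrm i\langle t,\mathcal C_n^{-1/2}(X_j-\overline X_n)\rangle\big)-e^{-\|t\|^2/2}\Big|^2Q(\mathrm dt).$$

**Theorem 7.1.** *If $X$ is non-degenerate normal, then $\sup_x|\mathbb P(S_n^{\rm B}\le x)-F(x;\mathrm I)|=O(1/n)$.*

**Proof.** By invariance, we may assume $X\sim\mathrm N(0,\mathrm I)$. It suffices to establish Proposition 3.1 and Lemma 4.2 for $S_n^{\rm B}$, since the proof of Proposition 4.3 uses nothing else.

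Put $Q'=\mathrm N(0,4\beta^2\mathrm I)$. The substitution $t=\mathcal C_n^{1/2}f$ gives
$$S_n^{\rm B}=n\int|\varphi_n(f)-\widehat\varphi_n(f)|^2J(f,\mathcal C_n)\,Q'(\mathrm df),$$
where
$$J(f,A)=2^d\sqrt{\det A}\,\exp\Big(\frac{\|f\|^2}{8\beta^2}-\frac{\langle Af,f\rangle}{2\beta^2}\Big).$$
For $\|A-\mathrm I\|\le1/2$, the function $J$ and its $A$-derivatives are bounded uniformly in $f$. The event $\|\mathcal C_n-\mathrm I\|>1/2$ has probability $O(n^{-K})$ for each $K$, and $S_n^{\rm B}\le4n$. So we may put $J=0$ for $\|A-\mathrm I\|>1/2$.

Adjoin $X$ and $XX^\top-\mathrm I$ to $\Xi$, so that $\mathcal C_n$ is a polynomial in $\epsilon W_n$. The proof of Proposition 3.1 then applies with $Q'$ and $GJ$ in place of $Q$ and $G$, and with a smaller ball about $w=0$. The limit is $S$, because $J(f,\mathrm I)Q'(\mathrm df)=Q(\mathrm df)$.

The reflections in Lemma 4.2 do not change $\overline X_n$ or $\mathcal C_n$. They therefore turn $S_n^{\rm B}$ into $n^{-1}\|a+\sum_bs_b\xi_b\|^2$, with $\xi_b=\xi(\mathcal C_n^{-1/2}\mathbf X_b)$. By continuity, $\xi_b\in B_i$ whenever $\mathcal C_n$ is close to $\mathrm I$ and $\mathbf X_b$ is close to $\mathbf x^{(i)}$. The hypothesis of Lemma 4.1 thus fails with probability $O(n^{-K})$ for each $K$, and (4.3) and (4.4) follow. $\Box$

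## 8 Concluding remarks

The limit theorem of [17] holds for every weight measure, and its error is always of exact order $1/n$. For smooth test functions, Proposition 3.1 gives constants that depend on neither the dimension, the covariance operator nor the weight. The constants in the bounds for distribution functions do depend on $\mathcal C$ and $Q$.

One case of the higher-order theory remains open. If $Q$ has infinite support but is concentrated on a finite-dimensional subspace, we have proved the exact rate but not the complete expansion. The proof of Lemma 5.1 needs arbitrarily many linearly independent directions in the support of $Q$. Likewise, for the BHEP statistic we have proved only the upper bound. It would be useful to evaluate $p_1$ numerically and to see how much it improves the approximate $p$-values of tests of this type.
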